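\documentclass{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{bm}
\usepackage{mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\title[A short proof of a determinant formula]{A short proof of the determinant formula for multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
 Hirose, Murahara, and Saito found a product formula for the determinant of the multiple harmonic sums of weight at most $w$ at $2^w$ consecutive integers.
 We give a short, self-contained proof that does not use multiple polylogarithms.
 The determinant is a rational function of the starting point, and bounds on its poles and on its order at infinity determine it up to a constant.
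 The constant is read off at the middle pole, where the leading coefficient splits into two determinants of half the size.
\end{abstract}
\maketitle

\section{Introduction}
A tuple $\bm{k}=(k_1,\dots,k_r)$ of positive integers is called an \emph{index} of \emph{weight} $|\bm{k}|=k_1+\dots+k_r$.
The associated \emph{multiple harmonic sums} are the rational numbers
\[
 \zeta_{<n}(\bm{k})=\sum_{1\le n_1<\dots<n_r<n}\frac{1}{n_1^{k_1}\dotsm n_r^{k_r}}\qquad(n\ge1).
\]
The empty index is allowed, with $|\emptyset|=0$ and $\zeta_{<n}(\emptyset)=1$.

This note gives a short proof of the formula of Hirose, Murahara, and Saito~\cite{HMS} for a determinant built from these sums.
Their ordering of the indices can be described as follows.
Put $\bm{k}_0=\emptyset$, and for $i\ge1$ put $\bm{k}_i=(k_1,\dots,k_r)$ if the binary expansion of $i$ is the string $10^{k_1-1}\cdots10^{k_r-1}$.
We abbreviate $|\bm{k}_i|$ to $\ell_i$.
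Thus $\ell_i=j$ exactly when $\lfloor2^{j-1}\rfloor\le i<2^j$.

\begin{ex}
 The binary expansions $100$, $101$, $110$, and $111$ give the four indices of weight $3$, namely
 $\bm{k}_4=(3)$, $\bm{k}_5=(2,1)$, $\bm{k}_6=(1,2)$, and $\bm{k}_7=(1,1,1)$.
\end{ex}

With $\delta$ standing for the Kronecker delta, the formula reads as follows:
\begin{thm}[Main Theorem; {\cite[Theorem~1.2]{HMS}}]\label{thm:main}
 For all integers $w\ge1$ and $N\ge0$,
 \begin{align*}
  &\det\bigl(\zeta_{<N+1+n}(\bm{k}_i)\bigr)_{0\le n,i<2^w}\\
  &=(-1)^{1-\delta_{w,1}}\prod_{j=0}^{w-1}\prod_{i=\lfloor2^{j-1}\rfloor}^{2^j-1}
  \frac{(i!)^{2^{w-j+2}-2(w-j+2)}((N+i)!)^{w-j}}{((N+2^w-1-i)!)^{w-j}}.
 \end{align*}
 For $N=0$ this specializes to
 \[
  \det\bigl(\zeta_{<1+n}(\bm{k}_i)\bigr)_{0\le n,i<2^w}
  =(-1)^{1-\delta_{w,1}}\prod_{j=0}^{w-1}\prod_{i=\lfloor2^{j-1}\rfloor}^{2^j-1}
  \frac{(i!)^{2^{w-j+2}-w+j-4}}{((2^w-1-i)!)^{w-j}}.
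 \]
\end{thm}

\begin{rem}\label{rem:cp}
 Set $\gamma(s)=2^{s+2}-2(s+2)$.
 After cancelling factorials, the theorem says that the determinant equals $c_w/p_w(N)$, where
 \begin{align*}
  c_w&=(-1)^{1-\delta_{w,1}}\prod_{0\le i<2^{w-1}}(i!)^{\gamma(w-\ell_i)},\\
  p_w(x)&=\prod_{0\le i<2^{w-1}}\bigl((x+i+1)(x+i+2)\dotsm(x+2^w-1-i)\bigr)^{w-\ell_i}.
 \end{align*}
\end{rem}

The determinant therefore never vanishes, so the multiple harmonic sums of weight at most $w$ are linearly independent on any $2^w$ consecutive positive integers \cite[Corollary~1.5]{HMS}.
For the nonvanishing of related determinants, which arise in the Pad\'e approximation of multiple polylogarithms, see Sorokin~\cite{So} and Kawashima~\cite{Ka}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one.
It regards the entries as Taylor coefficients of multiple polylogarithms and evaluates a larger family of determinants, formed from the series $z^p\operatorname{Li}_{\bm{k}}(z)$ \cite[Theorem~2.13]{HMS}.
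Its main step computes all higher derivatives of these series modulo certain subspaces, by a double induction with a case analysis \cite[Proposition~2.6]{HMS}.
Our proof needs no such computation, and it neither uses nor evaluates the larger family.

We follow instead the three steps of the identification of factors method, as described by Krattenthaler~\cite[Sections~2.1 and~2.4]{Kr}.
The determinant is a rational function of $N$, and a count of weights shows that its denominator divides $p_w(N)$.
Gaussian elimination shows that it decays at least as fast as $1/p_w(N)$.
The remaining constant comes from the extremal term in the same count of weights.
Three standard devices are borrowed along the way:
the noncommutative generating series of multiple harmonic sums (see, for example, \cite{CH});
the estimate of a Wronskian-type determinant by means of a basis in echelon form (see, for example, \cite{BD});
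and the perturbation of exponents to avoid logarithms, familiar from Frobenius's method for differential equations.
No result of the cited papers is assumed.

\section{Proof of the main theorem}
Throughout, $w\ge1$, $M=2^w$, and $m=2^{w-1}$.
For $a\ge0$ we put
\[
 W_a=\ell_0+\dots+\ell_{a-1}.
\]
As $\ell_i$ is nondecreasing in $i$, this is the least possible total weight of $a$ distinct indices.

\subsection{Generating series of multiple harmonic sums}
Let $y_1,y_2,\dotsc$ be noncommuting variables, with $y_k$ of weight $k$, and write $b_i=y_{k_1}\dotsm y_{k_r}$ if $\bm{k}_i=(k_1,\dots,k_r)$.
Let $A_w$ be the algebra of polynomials in the $y_k$, over any commutative ring, modulo the words of weight greater than $w$.
It has the basis $b_0=1,b_1,\dots,b_{M-1}$.
For $u_0,\dots,u_{M-1}\in A_w$, let $[u_0,\dots,u_{M-1}]$ be the determinant whose rows are the coordinate vectors of $u_0,\dots,u_{M-1}$ in this basis.
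If $g\in A_w$ has constant term $1$, then left multiplication by $g$ is unitriangular.
Hence $g$ is invertible and
\begin{equation}\label{eq:inv}
 [gu_0,\dots,gu_{M-1}]=[u_0,\dots,u_{M-1}].
\end{equation}

\begin{defn}
 With $E(t)=1+\sum_{k\ge1}t^ky_k$, we set
 \begin{align*}
  P_w(t_1,\dots,t_{M-1})&=[1,\,E(t_1),\,E(t_1)E(t_2),\,\dots,\,E(t_1)\dotsm E(t_{M-1})],\\
  D_w(x)&=P_w\biggl(\frac{1}{x+1},\dots,\frac{1}{x+M-1}\biggr)\in\Q(x).
 \end{align*}
\end{defn}

The coefficient of $b_i$ in $E(t_1)\dotsm E(t_n)$ is homogeneous of degree $\ell_i$, so $P_w$ is a homogeneous polynomial of degree $W_M$.
For instance, $P_1=t_1$ and $P_2=t_1t_2t_3(t_2^2-t_1t_3)$.

Expanding the product shows that
\[
 E(1)E\Bigl(\frac12\Bigr)\dotsm E\Bigl(\frac{1}{n-1}\Bigr)=\sum_{i=0}^{M-1}\zeta_{<n}(\bm{k}_i)b_i.
\]
By \eqref{eq:inv} with $g=E(1)\dotsm E(1/N)$, the determinant in Theorem~\ref{thm:main} is thus $D_w(N)$.
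In view of Remark~\ref{rem:cp}, it is enough to establish the following identity:
\begin{prop}\label{prop:D}
 For every $w\ge1$, the rational function $p_w(x)D_w(x)$ is the constant $c_w$.
\end{prop}

\subsection{Properties of \texorpdfstring{$p_w$}{p\_w}}
For $1\le a\le m$, the factor $x+a$ occurs in $p_w(x)$ with multiplicity $\sum_{i<a}(w-\ell_i)=aw-W_a$, and so does $x+M-a$.
Here $aw=W_M-W_{M-a}$, because $\ell_i=w$ for $m\le i<M$.
Therefore
\begin{equation}\label{eq:e}
 p_w(x)=\prod_{a=1}^{M-1}(x+a)^{e_w(a)},\qquad\text{where }e_w(a)=W_M-W_a-W_{M-a}.
\end{equation}
Next, $w-\ell_i$ counts the $j\in\{0,\dots,w-1\}$ with $i<2^j$, so any function $\phi$ satisfies
\begin{equation}\label{eq:count}
 \sum_{i=0}^{m-1}(w-\ell_i)\phi(i)=\sum_{j=0}^{w-1}\sum_{i=0}^{2^j-1}\phi(i).
\end{equation}
The choice $\phi(i)=M-1-2i$ gives
\begin{equation}\label{eq:deg}
 \deg p_w=\sum_{j=0}^{w-1}2^j(M-2^j)=\frac{(M-1)(2M-1)}{3}.
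\end{equation}

\subsection{Poles of \texorpdfstring{$D_w$}{D\_w}}
The pole of $D_w(x)$ at $x=-a$ is controlled by the degree of $P_w$ in $t_a$.

\begin{lem}\label{lem:poles}
 For $1\le a<M$, the degree of $P_w$ in $t_a$ is at most $e_w(a)$.
 If $w\ge2$, then the coefficient of $t_m^{e_w(m)}$ in $P_w$ is
 \[
  P_{w-1}(t_1,\dots,t_{m-1})\,P_{w-1}(t_{m+1},\dots,t_{M-1}).
 \]
\end{lem}

\begin{proof}
 Put $g=E(t_1)\dotsm E(t_{a-1})$.
 By \eqref{eq:inv},
 \[
  P_w=[u_0,\dots,u_{a-1},E(t_a)v_0,\dots,E(t_a)v_{M-a-1}],
 \]
 where $u_n=g^{-1}E(t_1)\dotsm E(t_n)$ and $v_n=E(t_{a+1})\dotsm E(t_{a+n})$ do not involve $t_a$.
 Expanding the $u_n$ and the $v_n$ in the basis, we obtain
 \[
  P_w=\sum_{I,J}U_IV_JB_{I,J},\qquad B_{I,J}=\bigl[(b_i)_{i\in I},(E(t_a)b_j)_{j\in J}\bigr].
 \]
 Here $I$ and $J$ run over the subsets of $\{0,\dots,M-1\}$ of sizes $a$ and $M-a$, listed in increasing order,
 and $U_I$ and $V_J$ are the corresponding maximal minors of the coordinate matrices of $(u_n)$ and $(v_n)$.

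 The coefficient of $b_h$ in either $b_i$ or $E(t_a)b_i$ is $0$ or $t_a^{\ell_h-\ell_i}$.
 Consequently $B_{I,J}$ is an integer multiple of the power of $t_a$ with exponent
 \[
  W_M-\sum_{i\in I}\ell_i-\sum_{j\in J}\ell_j\le W_M-W_a-W_{M-a}=e_w(a).
 \]
 This proves the first assertion.

 Now let $a=m$ and $w\ge2$.
 Since $\ell_{m-1}<\ell_m$, equality holds only for $I=J=\{0,\dots,m-1\}$.
 The first $m$ coordinates of an element of $A_w$ are the coordinates of its image in the quotient algebra $A_{w-1}$.
 For this $I$ and $J$, using \eqref{eq:inv} in $A_{w-1}$ to remove $g^{-1}$, we therefore find
 \[
  U_I=P_{w-1}(t_1,\dots,t_{m-1}),\qquad V_J=P_{w-1}(t_{m+1},\dots,t_{M-1}).
 \]
 Finally, for $j<m$, the binary expansion of $m+j$ shows that $b_{m+j}=y_{w-\ell_j}b_j$.
 The part of $E(t_m)b_j$ of weight $w$ is thus $t_m^{w-\ell_j}b_{m+j}$.
 So the matrix of $B_{I,J}$ is triangular, and $B_{I,J}=\prod_{j<m}t_m^{w-\ell_j}=t_m^{e_w(m)}$.
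\end{proof}

\subsection{Order of \texorpdfstring{$D_w$}{D\_w} at infinity}
The expansions of multiple harmonic sums at infinity involve logarithms.
We avoid them by replacing $(x+a)^{-1}$ with $(x+a)^{\eps-1}$ for an irrational number $\eps$.

For $\alpha\in\R$, let $S_\alpha$ be the space of formal series $x^\alpha\R[[1/x]]$.
Finite sums of such series form a commutative ring.
The shifts $x\mapsto x+n$ give an action of $\Z$ on this ring, through the binomial expansion of $(x+n)^\alpha=x^\alpha(1+n/x)^\alpha$.
Write $\Delta f(x)=f(x+1)-f(x)$.
Since $\Delta x^\alpha\in\alpha x^{\alpha-1}+S_{\alpha-2}$, we have
\begin{equation}\label{eq:Delta}
 \Delta S_\alpha\subset S_{\alpha-1},\qquad\text{with equality if $\alpha\notin\Z$};
\end{equation}
indeed, for $\alpha\notin\Z$ the coefficients of a preimage can be solved for one at a time.

\begin{lem}\label{lem:infinity}
 Let $d=\deg p_w$.
 The expansion of $D_w(x)$ in powers of $1/x$ lies in $S_{-d}$.
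\end{lem}

\begin{proof}
 For $\eps\in\R$, put
 \[
  Q_\eps=P_w\bigl((x+1)^{\eps-1},\dots,(x+M-1)^{\eps-1}\bigr),
 \]
 so that $Q_0=D_w(x)$.
 By homogeneity, $x^{-\eps W_M}Q_\eps$ is the value of $P_w$ at $t_a=x^{-1}(1+a/x)^{\eps-1}$.
 This is a power series in $1/x$ whose coefficients are polynomials in $\eps$.
 It therefore suffices to show that $Q_\eps\in S_{\eps W_M-d}$ for every irrational $\eps$.

 For such an $\eps$, start from $f_\emptyset=1$ and choose $f_{\bm{k}}\in S_{\eps|\bm{k}|}$ recursively so that
 \[
  \Delta f_{(k_1,\dots,k_r)}=(x+1)^{(\eps-1)k_r}f_{(k_1,\dots,k_{r-1})}.
 \]
 This is possible by \eqref{eq:Delta}, as the right-hand side lies in $S_{\eps|\bm{k}|-k_r}\subset S_{\eps|\bm{k}|-1}$.
 The element $F(x)=\sum_{i<M}f_{\bm{k}_i}(x)b_i$ of $A_w$ has constant term $1$ and satisfies
 $F(x+1)=F(x)E((x+1)^{\eps-1})$.
 Hence \eqref{eq:inv} and row operations give
 \[
  Q_\eps=[F(x),F(x+1),\dots,F(x+M-1)]=\det\bigl(\Delta^nf_{\bm{k}_i}\bigr)_{0\le n,i<M}.
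 \]

 For each $j=0,\dots,w-1$, the $2^j$ series $f_{\bm{k}}$ with $|\bm{k}|=j+1$ belong to the same space $S_\alpha$, where $\alpha=\eps(j+1)$.
 Gaussian elimination over $\R$ replaces them with series lying in $S_\alpha,S_{\alpha-1},\dots,S_{\alpha-(2^j-1)}$, respectively,
 and this changes the determinant only by a nonzero real factor.
 By \eqref{eq:Delta}, the operator $\Delta^n$ in row $n$ lowers the exponents by a further $n$.
 Every term in the expansion of the new determinant thus lies in $S_{\eps W_M-d'}$, where
 \[
  d'=\sum_{j=0}^{w-1}\binom{2^j}{2}+\binom{M}{2}=\frac{(M-1)(M-2)}{6}+\frac{M(M-1)}{2}.
 \]
 By \eqref{eq:deg}, we have $d'=d$.
\end{proof}

\subsection{Computation of the constant}
\begin{proof}[Proof of Proposition~\ref{prop:D}]
 By \eqref{eq:e} and Lemma~\ref{lem:poles}, the product $p_w(x)D_w(x)$ is a polynomial, and by Lemma~\ref{lem:infinity} it is a constant $C_w$.
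 We show that $C_w=c_w$ by induction on $w$.
 As $D_1(x)=1/(x+1)$, we have $C_1=1=c_1$.

 Let $w\ge2$.
 Evaluating at $x=-m$ by means of Lemma~\ref{lem:poles}, we get
 \[
  C_w=D_{w-1}(-m)D_{w-1}(0)\prod_{\substack{1\le a<M\\a\ne m}}(a-m)^{e_w(a)}.
 \]
 The symmetries $e_w(a)=e_w(M-a)$ and $e_{w-1}(a)=e_{w-1}(m-a)$ show that
 \begin{align*}
  \prod_{\substack{1\le a<M\\a\ne m}}(a-m)^{e_w(a)}&=\prod_{a=1}^{m-1}(-a^2)^{e_w(m-a)},\\
  p_{w-1}(-m)p_{w-1}(0)&=\prod_{a=1}^{m-1}(-a^2)^{e_{w-1}(a)}.
 \end{align*}
 Since $e_w(m-a)=(m-a)w-W_{m-a}$, the two exponents differ by
 \[
  e_w(m-a)-e_{w-1}(a)=(m-a)w-(W_m-W_a)=\sum_{i=a}^{m-1}(w-\ell_i).
 \]
 With the induction hypothesis $D_{w-1}=c_{w-1}/p_{w-1}$, this yields
 \[
  C_w=c_{w-1}^2\prod_{i=0}^{m-1}\bigl((-1)^i(i!)^2\bigr)^{w-\ell_i}.
 \]

 By \eqref{eq:count}, the sum of $w-\ell_i$ over the odd $i<m$ is $\sum_{j=1}^{w-1}2^{j-1}=m-1$, which is odd.
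 So $C_w$ is negative, as is $c_w$.
 Moreover, $\gamma(0)=0$ allows us to write $|c_{w-1}|=\prod_{i<m}(i!)^{\gamma(w-1-\ell_i)}$.
 The identity $2\gamma(s-1)+2s=\gamma(s)$ now gives $|C_w|=|c_w|$.
 Hence $C_w=c_w$, which proves Proposition~\ref{prop:D} and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
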